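# Pairing channel uses improves the inner bound for state-dependent wiretap channels by an unbounded factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida gave the best known inner bound on the secret-message/secret-key capacity region of a wiretap channel whose state is known non-causally to the encoder. We give a larger inner bound, under the same semantic-security criterion, by coding over state-dependent pairs of channel uses. For an explicit channel with three states and four inputs, the new bound is the capacity region and equals the old region dilated by 3/2. No finite-letter extension of the old bound reaches capacity on that channel. For other channels, the new bound exceeds the old one, and any fixed number of its multi-letter extensions, by an arbitrarily large factor in both message rate and key rate.

## 1. The problem and previous results

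A state-dependent wiretap channel $W$ consists of a state law $W_S$ and a memoryless kernel $W_{YZ|SX}$ on finite alphabets. The states are i.i.d., and Alice sees all of them before transmitting. From the states and an independent message $M$, she randomly generates the channel input and a key $K$. Bob must recover $(M,K)$ from $Y^n$. Eve sees $Z^n$.

As in [1], a pair $(R_M,R_K)$ of message and key rates is achievable if the following three quantities can be made to vanish:

- the error probability, maximized over messages;
- the total variation distance of $P_{K|M=m}$ from uniform, maximized over $m$;
- the leakage $\max_{P_M}I(M,K;Z^n)$.

The capacity region $\mathcal C(W)$ is the closed convex hull of the achievable pairs. For any region $\mathcal R$, write $\mathsf M(\mathcal R)$ for its largest message rate.

A *test channel* is a kernel $P_{UVX|S}$ with finite auxiliary alphabets. Replacing $V$ by $(U,V)$, we always assume that $V$ determines $U$. Put

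$$a=I(V;Y)-I(V;S),\qquad c=I(U;Y)-I(U;S),\qquad g=I(V;Y|U)-I(V;Z|U),$$

$$\mathcal P(a,c,g)=\{(R_M,R_K)\in\mathbb R_+^2:\ R_M\le a,\ \ R_M+R_K\le g+\min(0,c)\}.$$

**Theorem A** (Bunin et al. [1, Theorem 1]). *Let $\mathcal R_A(W)$ be the union of $\mathcal P(a,c,g)$ over all test channels. Then $\mathcal R_A(W)\subseteq\mathcal C(W)$.*

This region subsumes the message rate of Goldfeld, Cuff and Permuter [2], the region of Prabhakaran, Eswaran and Ramchandran [3], and the key rates of Bassi, Piantanida and Shamai [4]. Han and Sasaki [5] later described it as the best known inner bound and proved that it equals $\mathcal C$ when Bob also knows the state. I know of no later improvement and of no previous example with $\mathcal R_A\ne\mathcal C$.

Applying Theorem A to blocks of $k$ channel uses gives the $k$-letter extensions

$$\mathcal R_A^{(k)}(W)=\tfrac1k\,\mathcal R_A(W^{\otimes k})\subseteq\mathcal C(W).$$

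We compare against these as well. Multi-letter counterexamples to other inner bounds [6, 7, 8] motivated this work.

## 2. New results

### 2.1 The paired inner bound

Call a channel use a *slot*. A *paired design* is a joint law on finite alphabets of the form

$$P_J\,P_{S_1|J}\,P_{S_2|J}\,P_{UVX_1X_2|JS_1S_2}\prod_{t=1}^2W_{Y_tZ_t|S_tX_t},\qquad \tfrac12(P_{S_1}+P_{S_2})=W_S,$$

in which $V$ determines $U$. Only the average of the two state laws is prescribed. Write $\mathbf S=(S_1,S_2)$, and similarly $\mathbf Y$ and $\mathbf Z$. Let $T$ be uniform on $\{1,2\}$ and independent of everything else. Define

$$
\begin{aligned}
\Delta&=I(J,T;Y_T)-I(J,T;S_T),\\
a^*&=\Delta+\tfrac12\big[I(V;\mathbf Y|J)-I(V;\mathbf S|J)\big],\\
c^*&=\Delta+\tfrac12\big[I(U;\mathbf Y|J)-I(U;\mathbf S|J)\big],\\
g^*&=\tfrac12\big[I(V;\mathbf Y|U,J)-I(V;\mathbf Z|U,J)\big].
\end{aligned}
$$

Let $\mathcal R_P(W)$ be the closure of the union of $\mathcal R_A(W)$ and all the sets $\mathcal P(a^*,c^*,g^*)$ with $a^*>0$. Two independent copies of a test channel, with $J$ constant, give $(a^*,c^*,g^*)=(a,c,g)$. So adjoining $\mathcal R_A$ only covers the boundary case $a=0$.

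**Theorem 1.** *For every channel, $\mathcal R_A\subseteq\mathcal R_P\subseteq\mathcal C$.*

### 2.2 A capacity theorem

Let $W_0:X\to(Y_0,Z_0)$ be any wiretap channel without state, and let $C_0$ be the capacity of $X\to Y_0$. Fix $\alpha,\beta\in(0,1)$ and an integer $m\ge2$. The associated *erased-key channel* has two types of slot. Both receivers see the type.

- **Key slot, with probability $\alpha$.** The state is uniform on $\mathbb Z_m$. Bob sees it with probability $\beta$ and otherwise sees an erasure. Eve sees nothing, and the input is ignored.
- **Data slot, with probability $1-\alpha$.** The state is a fixed symbol $*$, and the channel is $W_0$.

Define

$$\Gamma=\sup_{P_{U_0V_0X}}\Big\{(1-\beta)\big[I(V_0;Y_0|U_0)-I(V_0;Z_0|U_0)\big]+\beta I(X;Y_0)\Big\},\tag{1}$$

where $V_0$ determines $U_0$. Let $\Gamma_m$ be the same supremum restricted to laws for which every $P_{X|V_0}(x|v)$ is a multiple of $1/m$. By rounding and continuity, $\Gamma_m\to\Gamma$. Put

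$$\mathcal T(\gamma)=\{(R_M,R_K)\in\mathbb R_+^2:\ R_M+(1-\beta)R_K\le(1-\alpha)\gamma\}.$$

**Theorem 2.** *Every erased-key channel satisfies $\mathcal C\subseteq\mathcal T(\Gamma)$. If*

$$(2\alpha-1)(1-\beta)\log m\ge(1-\alpha)C_0,\tag{2}$$

*then $\mathcal T(\Gamma_m)\subseteq\mathcal R_P$. Hence $\mathcal R_P=\mathcal C=\mathcal T(\Gamma)$ whenever (2) holds and $\Gamma_m=\Gamma$. For every $W_0$ and every $\alpha>1/2$, both regions converge to $\mathcal T(\Gamma)$ as $m\to\infty$.*

No degradedness or less-noisy ordering of $W_0$ is assumed.

### 2.3 An explicit strict improvement

Let $W_\alpha$ be the erased-key channel with $m=2$, $\beta=1/2$ and the following $W_0$. The input is a pair of bits. Bob receives both with probability $1/2$ and otherwise receives an erasure. Independently, Eve receives one uniformly chosen bit and its position.

**Theorem 3.** *Rates are in bits, and $B_k$ is binomial with parameters $(k,\alpha)$.*

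*(i) For $0<\alpha<1$, the channel $W_\alpha$ satisfies*

$$\mathsf M(\mathcal C)=\mathsf M(\mathcal R_P)=\frac{1-\alpha}2+\frac{\min(\alpha,1-\alpha)}4,$$

$$\mathsf M(\mathcal R_A^{(k)})=\frac{1-\alpha}2+\frac{\mathbb E\min(B_k,k-B_k)}{4k}.$$

*The second quantity is strictly smaller for every $k$.*

*(ii) For $3/4\le\alpha<1$,*

$$\mathcal R_A=\{(R_M,R_K)\in\mathbb R_+^2:\ 2R_M+R_K\le1-\alpha\},\qquad \mathcal C=\mathcal R_P=\tfrac32\,\mathcal R_A.$$

For example, at $\alpha=1/2$ the message capacity is $3/8$, whereas Theorem A gives $1/4$. The $k$-letter extension falls short by an amount asymptotic to $(32\pi k)^{-1/2}$.

### 2.4 An unbounded improvement

**Theorem 4.** *There is an absolute constant $c_1>0$ with the following property. For every sufficiently large power of two $n$ and every $\rho\in(0,1]$, there is a finite channel such that, in nats,*

$$\frac{c_1\rho}{n^2\ln^4n}\le\mathsf M(\mathcal R_P)\le\mathsf M(\mathcal C)\le\frac{\rho}{n^2},\tag{3}$$

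*while for every $k$, every pair in $\mathcal R_A^{(k)}$ satisfies*

$$R_M+R_K\le\frac{3\rho}{n^3}+2(k-1)\rho^2.\tag{4}$$

If $(r,0)\in\mathcal R_P$, then also $(0,r)\in\mathcal R_P$. Given $k_0$, take $\rho=n^{-3}/k_0$. The new bound then exceeds all of $\mathcal R_A^{(1)},\dots,\mathcal R_A^{(k_0)}$ by a factor of at least $c_1n/(5\ln^4n)$, in both message rate and key rate.

## 3. Proof of Theorem 1

Fix a paired design with $a^*>0$. We build a test channel for $W^{\otimes k}$ and apply Theorem A.

For each slot $r$, independently draw a label $G_r=(J_r,T_r)$ from the kernel $P_{J,T|S_T}$ applied to the state of that slot. Since $S_T\sim W_S$, the labels are i.i.d. with law $P_{J,T}$. Given all labels, the states are independent, and a slot labelled $(j,t)$ has state law $P_{S_t|J=j}$.

For each $j$, pair the first slot labelled $(j,1)$ with the first labelled $(j,2)$, the second with the second, and so on. Let $N_j$ be the number of these pairs. By the law of large numbers,

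$$\mathbb EN_j/k\longrightarrow P_J(j)/2.\tag{5}$$

On each pair, independently apply $P_{UVX_1X_2|J=j,S_1,S_2}$. In unpaired slots send a fixed input. Let $\tilde U$ consist of $G^k$ and all the $U$'s. Let $\tilde V$ consist of $G^k$ and all the $V$'s.

Given $G^k$, the pairs and the unpaired slots are mutually independent. Put $\Delta_k=I(G^k;Y^k)-I(G^k;S^k)$. By the chain rule, the test channel $(\tilde U,\tilde V,X^k)$ has

$$
\begin{aligned}
a_k&=\Delta_k+\sum_j\mathbb EN_j\,\big[I(V;\mathbf Y|J=j)-I(V;\mathbf S|J=j)\big],\\
c_k&=\Delta_k+\sum_j\mathbb EN_j\,\big[I(U;\mathbf Y|J=j)-I(U;\mathbf S|J=j)\big],\\
g_k&=\sum_j\mathbb EN_j\,\big[I(V;\mathbf Y|U,J=j)-I(V;\mathbf Z|U,J=j)\big].
\end{aligned}
$$

We have $I(G^k;S^k)=kI(J,T;S_T)$. Let $R$ be a uniformly random slot. Since the labels are i.i.d.,

$$I(G^k;Y^k)\ge\sum_rI(G_r;Y_r)\ge kI(G_R;Y_R).$$

By (5), the fraction of unpaired slots vanishes in expectation, and the law of $(G_R,Y_R)$ converges to that of $((J,T),Y_T)$. Therefore

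$$\liminf a_k/k\ge a^*,\qquad\liminf c_k/k\ge c^*,\qquad g_k/k\to g^*.$$

Take a nonzero point of $\mathcal P(a^*,c^*,g^*)$ and scale it by any factor in $(0,1)$. Since $a^*>0$, the scaled point satisfies both upper bounds strictly. It therefore lies in $\mathcal R_A^{(k)}\subseteq\mathcal C$ for large $k$. As $\mathcal C$ is closed, the theorem follows. ∎

## 4. Erased-key channels

### 4.1 Two elementary lemmas

**Lemma 1.** *Let $\lambda_1,\lambda_2\ge0$. Suppose that $\lambda_1a+\lambda_2g\le kr$ for every $k$ and every test channel of $W^{\otimes k}$. Then $\lambda_1R_M+\lambda_2(R_M+R_K)\le r$ on $\mathcal C(W)$.*

*Proof.* Take good codes of length $k$ with $M$ uniform. Let $U$ be constant and $V=(M,K)$. Fano's inequality gives $I(V;Y^k)=H(M,K)-o(k)$. Also $I(V;S^k)=I(K;S^k|M)\le H(K|M)$. Thus $a\ge kR_M-o(k)$. Secrecy and near-uniformity of the key give $g\ge k(R_M+R_K)-o(k)$. ∎

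**Lemma 2.** *Suppose a variable $O$ can be read from each of $S$, $Y$ and $Z$. Then $a$ and $g$ are the averages of their values conditional on $O$.*

*Proof.* Apply the chain rule. The terms $I(V;O)$ cancel in $a$, and the terms $I(V;O|U)$ cancel in $g$. ∎

### 4.2 Converse for Theorem 2

The argument is a message–key version of the outer bound in [4].

Fix a test channel on $k$ slots. Condition on the pattern of slot types, with $d$ data slots and $s=k-d$ key slots. Let $L$ be the vector of key-slot states and $L'$ Bob's observation of it. Let $X,Y',Z'$ be the vectors of data-slot inputs and outputs.

If $(F,L)$ is independent of the set $E$ of unerased key slots, then

$$I(F;L')\le\beta I(F;L).\tag{6}$$

Indeed, the $L_r$ are independent, so for each fixed $E$ we have $I(F;L_E)\le\sum_{r\in E}I(F;L_r|L^{r-1})$. Averaging over $E$ gives (6).

Put $g'=I(V;Y'|U)-I(V;Z'|U)$. Both $I(V;L'|Y')$ and $I(V;L'|U,Y')$ are at most $I(V,Y';L')$. So (6) gives

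$$a\le I(V;Y')+\beta I(V,Y';L)-I(V;L),\qquad g\le g'+\beta I(V,Y';L).$$

It follows that

$$
\begin{aligned}
\beta a+(1-\beta)g&\le(1-\beta)g'+\beta\big[I(V;Y')+I(Y';L|V)\big]\\
&=(1-\beta)g'+\beta I(V,L;Y')\\
&\le(1-\beta)g'+\beta\sum_{r=1}^dI(X_r;Y'_r).
\end{aligned}
$$

Let $U_r=(U,Y'_1,\dots,Y'_{r-1},Z'_{r+1},\dots,Z'_d)$. Replacing $Z'$ by $Y'$ one coordinate at a time gives the Csiszár–Körner identity [9]

$$g'=\sum_{r=1}^d\big[I(V;Y'_r|U_r)-I(V;Z'_r|U_r)\big].$$

Since $(U_r,V)-X_r-(Y'_r,Z'_r)$ is a Markov chain, each slot contributes at most $\Gamma$. Conditionally on the pattern, we obtain

$$\beta a+(1-\beta)g\le d\,\Gamma.\tag{7}$$

As $\mathbb Ed=k(1-\alpha)$, Lemmas 1 and 2 give $\mathcal C\subseteq\mathcal T(\Gamma)$.

### 4.3 Achievability for Theorem 2

Fix a law admissible for $\Gamma_m$ at which the objective in (1) has value $\gamma>0$. (If there is none, the claim is trivial.) Choose a map $\psi$ such that $\psi(v,\cdot)$ sends the uniform law on $\mathbb Z_m$ to $P_{X|V_0=v}$.

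**A masked pair.** Take one key slot, with state $L$, and one data slot. Draw $(U_0,V_0)$ and a uniform $N\in\mathbb Z_m$, independently of each other and of $L$. Set

$$X=\psi(V_0,N+L),\qquad U=U_0,\qquad V=(V_0,N).$$

Then $V$ is independent of the states. Each of $N$ and $L$, taken alone, is independent of $(V_0,X)$.

When $L$ is erased, Bob's information about $V$ is $I(V_0;Y_0)$. When he sees $L$, it is $I(X;Y_0)$. Moreover $I(U;\mathbf Y)=I(U_0;Y_0)$ and $I(V;\mathbf Z|U)=I(V_0;Z_0|U_0)$. The values of $a$ and $g$ for this pair are therefore

$$a_0=(1-\beta)I(V_0;Y_0)+\beta I(X;Y_0),\qquad g_0=a_0-I(U_0;Y_0)-I(V_0;Z_0|U_0).$$

They satisfy $g_0\le a_0\le C_0$ and $\beta a_0+(1-\beta)g_0=\gamma$.

**The design.** For $0\le\tau\le2\alpha-1$, let $J$ select one of three cases:

- With probability $2(1-\alpha)$, use a masked pair.
- With probability $\tau$, use two independent key slots, with $U$ constant and $V=\mathbf S$.
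- With probability $2\alpha-1-\tau$, use two independent key slots, with $U$ and $V$ constant.

The average state law is $W_S$. The label $(J,T)$ determines the slot type. Given the type, the label is independent of $S_T$ and of $Y_T$. Hence $\Delta=0$. With $t=\tau\log m$, we get

$$a^*=(1-\alpha)a_0-(1-\beta)t,\qquad g^*=(1-\alpha)g_0+\beta t,\qquad c^*\ge0.$$

In particular $\beta a^*+(1-\beta)g^*=(1-\alpha)\gamma$ for every $t$.

At $t_1=(1-\alpha)(a_0-g_0)\ge0$ we have $a^*=g^*=(1-\alpha)\gamma$. At $t_2=(1-\alpha)a_0/(1-\beta)>t_1$ we have $a^*=0$. Condition (2) permits every $t\le t_2$. For $t\in[t_1,t_2)$, the points $(a^*,g^*-a^*)$ belong to $\mathcal R_P$ and trace the hypotenuse of $\mathcal T(\gamma)$, except for one endpoint. Taking the closure and letting $\gamma\to\Gamma_m$ proves Theorem 2. ∎

## 5. Proof of Theorem 3

For this $W_0$, we have $I(X;Y_0)\le C_0=1$ and

$$I(V_0;Y_0|U_0)-I(V_0;Z_0|U_0)\le I(X;Y_0|Z_0)=\tfrac12H(X|Z_0)\le\tfrac12.$$

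Both bounds are attained when $X$ is uniform, $U_0$ is constant and $V_0$ is the parity of $X$. Hence $\Gamma=\Gamma_2=3/4$. With this choice a masked pair has $a_0=g_0=3/4$. A data slot used alone, with $V$ the parity, has $a=g=1/2$.

**Lemma 3.** *Conditional on a pattern with $d$ data slots and $s$ key slots, every test channel satisfies*

$$a+g\le d+\tfrac12\min(d,s).$$

*Proof.* Inequality (7) gives $a+g\le3d/2$. It remains to prove $a+g\le d+s/2$. Use the notation of §4.2.

For $F$ with $F-X-(Y',Z')$, put $y(F)=I(X;Y'|F)$ and $z(F)=I(X;Z'|F)$. We claim that

$$y(F)\le z(F)\le2y(F).\tag{8}$$

For the first inequality, replace Bob's outputs by Eve's one slot at a time. Given $F$ and the outputs of the other slots, Bob's output supplies half the joint entropy of the two input bits. Eve's supplies half the sum of their individual entropies, which is at least as large.

For the second, let $E$ be the set of unerased data slots. It has the same law as its complement, so

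$$z(F)\le H(X|F)\le\mathbb E_E\big[H(X_E|F)+H(X_{E^c}|F)\big]=2y(F).$$

By (8) and $I(X;Y')\le d$,

$$I(V;Y')+I(V;Y'|U)-I(V;Z'|U)\le d+[y(U)-z(U)]+[z(V)-2y(V)]\le d.\tag{9}$$

Next, $I(V;L')\le I(V;L)$ gives $a\le I(V,L';Y')$. The chain rule gives

$$g=I(V;Y'|U,L')-I(V;Z'|U,L')+I(V;L'|U,Z').$$

The last term is at most $I(V,Z';L')\le s/2$, by (6). Applying (9) with $(U,L')$ and $(V,L')$ in place of $U$ and $V$ yields $a+g\le d+s/2$. ∎

**Upper bounds.** Every point of $\mathcal P(a,c,g)$ has $2R_M+R_K\le a+g$. By Lemmas 2 and 3, every point of $\mathcal R_A^{(k)}$ satisfies

$$2R_M+R_K\le1-\alpha+\frac{\mathbb E\min(B_k,k-B_k)}{2k}.\tag{10}$$

Both $B_k=0$ and $B_k=k$ have positive probability, so

$$\mathbb E\min(B_k,k-B_k)<k\min(\alpha,1-\alpha).$$

Lemma 1 now gives $2R_M+R_K\le1-\alpha+\frac12\min(\alpha,1-\alpha)$ on $\mathcal C$.

**Attainment in (i).** For $\mathcal R_A^{(k)}$, let $U$ be the pattern. Form $\min(d,s)$ masked pairs, use the parity in each remaining data slot, and ignore the remaining key slots. Then $c=0$ and $a=g=\mathbb E[d/2+\min(d,s)/4]$. This attains (10) with $R_K=0$.

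For $\mathcal R_P$, use a masked pair with probability $2\min(\alpha,1-\alpha)$. Otherwise use two independent slots of the more frequent type, treated as in the preceding paragraph. Then $\Delta=c^*=0$ and $a^*=g^*=(1-\alpha)/2+\min(\alpha,1-\alpha)/4$.

**Part (ii).** Condition (2) is $\alpha\ge3/4$. So Theorem 2 gives $\mathcal C=\mathcal R_P=\{2R_M+R_K\le\frac32(1-\alpha)\}$. With $k=1$, (10) gives $2R_M+R_K\le1-\alpha$ on $\mathcal R_A$.

To attain this line, fix $t\in[0,1-\alpha]$ and mark each key slot independently with probability $t/\alpha$. Let $U$ record the type and the mark. Let $V$ additionally contain the parity of a uniform input in a data slot, or the state in a marked key slot. Then

$$c=0,\qquad a=\tfrac12(1-\alpha-t),\qquad g=\tfrac12(1-\alpha+t).$$

The points $(a,g-a)$ trace the whole segment. ∎

## 6. Proof of Theorem 4

Logarithms in this section are natural.

Bob will see one noisy entry of an $n\times n$ table determined jointly by the state and the input. By pairing slots, Alice can make two tables equal up to a sign. Bob's two observations then overlap with probability $n^{-2}$, and Eve's with probability about $n^{-3}$. Within a single slot, Bob can gain an appreciable advantage only if the auxiliaries carry information about the state. The constraint $a\ge0$ allows very little such information.

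### 6.1 The channel

Let $n=2^\ell\ge2$, $q=n^5$ and $\mathbb F=\mathrm{GF}(q)$. Rows are indexed by $i\in\mathbb F_2^\ell$ and columns by $h\in\{1,\dots,n\}$. Fix distinct elements $t_i\in\mathbb F$. For $\xi=(\xi',\xi'')\in\mathbb F^2$, set $\pi_i(\xi)=\xi'+t_i\xi''$. Then

$$(\pi_i,\pi_{i'}):\mathbb F^2\to\mathbb F^2\ \text{ is a bijection whenever } i\ne i'.\tag{11}$$

Let $\Phi$ be the space of affine maps $\mathbb F_2^\ell\to\mathbb F_2$. Let $\Omega=\mathbb F^2\times\mathbb F^2\times\Phi$, an $\mathbb F_2$-vector space of size $2nq^4$. For $w=(\xi,\eta,\varphi)\in\Omega$, put $\sigma_i(w)=(\pi_i(\xi),\pi_i(\eta))$. Let $e=(0,0,\mathbf 1)\in\Omega$, where $\mathbf 1$ is the constant map with value 1. Set

$$\kappa=4\ln(8|\Omega|)=\Theta(\ln n),\qquad\theta=\frac1{6\kappa}.$$

Lemma 4 below supplies signs $F_{ih}(\sigma)\in\{\pm1\}$ for $\sigma\in\mathbb F^2$. Define

$$f_{ih}(w)=(-1)^{\varphi(i)}F_{ih}(\sigma_i(w)).$$

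Each slot has a mode $0$, $1$ or $2$, with probabilities $1-\rho$, $\rho/2$ and $\rho/2$. The mode is part of the state and of both outputs. In mode 0 the state and outputs contain nothing else.

Modes 1 and 2 are *active*. In an active slot the state also contains a uniform element of $\mathbb F^2$. The input alphabet is $\mathbb F^2\times\Phi$. State and input together form $w=(\xi,\eta,\varphi)$:

- In mode 1, the state supplies $\xi$ and the input supplies $(\eta,\varphi)$.
- In mode 2, the state supplies $\eta$ and the input supplies $(\xi,\varphi)$.

Given $w$, the two outputs are generated independently:

- Bob receives a uniform index $(i,h)$ and a random sign with mean $\theta f_{ih}(w)$.
- With probability $1/n$, Eve receives a *row observation* $(i,\sigma_i(w),\varphi(i))$, for her own uniform $i$. Otherwise she receives a *parity observation* $(\chi,\chi(w))$, where $\chi$ is a uniform $\mathbb F_2$-linear form on $\Omega$.

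Call $R\subseteq\Omega$ *separated* if every $\sigma_i$ is injective on $R$.

**Lemma 4.** *The signs can be chosen so that both of the following hold.*

*(a) For every $i$, every $R\subseteq\mathbb F^2$ with $1\le|R|\le n$, and all signs $\epsilon_\sigma$,*

$$\sum_h\Big(\sum_{\sigma\in R}\epsilon_\sigma F_{ih}(\sigma)\Big)^2\le\kappa n|R|.$$

*(b) For every separated $R\subseteq\Omega$ with $|R|=n^2$,*

$$\sum_{i,h}\Big(\sum_{w\in R}f_{ih}(w)\Big)^2\le\kappa n^4.$$

*Proof.* Choose all the signs independently and uniformly. Let $\zeta$ be a sum of $r$ independent uniform signs, divided by $\sqrt r$. Then $\mathbb E\exp(t\zeta)\le\exp(t^2/2)$. With $G$ an independent standard Gaussian,

$$\mathbb E\exp(\zeta^2/4)=\mathbb E\exp(\zeta G/\sqrt2)\le\mathbb E\exp(G^2/4)=\sqrt2.$$

For $N$ independent such variables, Markov's inequality gives

$$\Pr\Big(\sum\zeta^2>\kappa N\Big)\le\big(\sqrt2\exp(-\kappa/4)\big)^N\le(4|\Omega|)^{-N}.$$

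Each inequality in (a) has this form with $N=n$. There are at most $n(2q^2+1)^n\le|\Omega|^n$ of them. Each inequality in (b) has this form with $N=n^2$, because separation makes all the signs involved independent. There are at most $|\Omega|^{n^2}$ of them. The total failure probability is at most $4^{-n}+4^{-n^2}<1$. ∎

### 6.2 Two estimates

In §§6.2–6.3 we work in mode 1. For mode 2, exchange the roles of $\xi$ and $\eta$ in the proofs.

For a law $P$ on $\Omega$, let $\delta(P)$ be the relative entropy of its $\xi$-marginal from the uniform law. For a signed measure $\mu$ on $\Omega$, define

$$Q(\mu)=\frac1{n^2}\sum_{i,h}\Big(\sum_w\mu(w)f_{ih}(w)\Big)^2,\qquad \nu_i(\sigma)=\sum_{w:\,\sigma_i(w)=\sigma}(-1)^{\varphi(i)}\mu(w),$$

and put $A(\mu)=\frac1n\sum_i\|\nu_i\|_1^2$.

We use the following consequence of the variational formula for relative entropy, applied to an indicator function. For any laws $P,P_0$ and any event $E$,

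$$P(E)\le D(P\|P_0)+\ln\mathbb E_{P_0}\exp(1_E)\le D(P\|P_0)+2P_0(E).\tag{12}$$

**Lemma 5.** *For every law $P$ on $\Omega$, $\;Q(P)\le3\kappa/n^2+2\delta(P)$.*

*Proof.* Fix a unit vector $x\in\mathbb R^{n^2}$. Put $y_w=\sum_{i,h}x_{ih}f_{ih}(w)$, so that $|y_w|\le n$. Let $H=\{w:y_w>\sqrt\kappa\}$.

By Lemma 4(b) and Cauchy–Schwarz, $\sum_{w\in R}y_w\le\sqrt\kappa\,n^2$ for every separated $R$ of size $n^2$. So a maximal separated subset $R$ of $H$ has fewer than $n^2$ elements.

By maximality, every $w\in H$ shares the value of some $\sigma_i$ with an element of $R$. The $\xi$-coordinates of $H$ therefore lie in a set of uniform measure at most $|R|\,n/q\le n^{-2}$. By (12), $P(H)\le\delta(P)+2n^{-2}$.

Now choose $x$ so that $\mathbb E_Py_w=n\sqrt{Q(P)}$. Since $\mathbb E_Py_w\le\sqrt\kappa+nP(H)$,

$$Q(P)\le\frac{2\kappa}{n^2}+2P(H)^2\le\frac{2\kappa+4}{n^2}+2\delta(P).$$

As $\kappa\ge4$, the lemma follows. ∎

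**Lemma 6.** *If $\mu=P-P'$ for laws $P,P'$ on $\Omega$, then*

$$Q(\mu)\le2\kappa^2\Big[2\|\mu\|_2^2+\frac{A(\mu)}n+\frac4n\big(\delta(P)+\delta(P')\big)+\frac8q\Big].$$

*Proof.* We first show that for every $i$ and every signed measure $\nu$ on $\mathbb F^2$,

$$\frac1n\sum_h\langle\nu,F_{ih}\rangle^2\le2\kappa^2\Big(\|\nu\|_2^2+\frac{\|\nu\|_1^2}n\Big).\tag{13}$$

Estimates of this type are familiar in compressed sensing [10].

Fix a unit vector $x\in\mathbb R^n$ and put $y_\sigma=\sum_hx_hF_{ih}(\sigma)$. Let $y^*_1\ge y^*_2\ge\cdots$ be the sorted absolute values. For $r\le n$, apply Lemma 4(a) to the $r$ largest, with their signs. This gives $ry^*_r\le\sqrt{\kappa nr}$.

Consequently $\sum_{r\le n}(y^*_r)^2\le\kappa n(1+\ln n)\le\kappa^2n$, and $y^*_r\le\sqrt\kappa\le\kappa$ for $r>n$. Hence

$$|\langle\nu,y\rangle|\le\kappa\sqrt n\,\|\nu\|_2+\kappa\|\nu\|_1.$$

Maximizing over $x$, squaring and dividing by $n$ proves (13).

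Apply (13) to each $\nu_i$ and average over $i$. It remains to bound

$$\frac1n\sum_i\|\nu_i\|_2^2=\sum_{w,\tilde w}\mu(w)\mu(\tilde w)\,\frac1n\sum_i1\{\sigma_i(w)=\sigma_i(\tilde w)\}(-1)^{\varphi(i)+\tilde\varphi(i)}.$$

*Terms with $(\xi,\eta)=(\tilde\xi,\tilde\eta)$.* The inner average vanishes unless $\varphi+\tilde\varphi$ is constant. These terms therefore sum to

$$\sum_w\mu(w)^2-\sum_w\mu(w)\mu(w+e)\le2\|\mu\|_2^2.$$

*All other terms.* By (11), at most one $i$ contributes. A contribution requires the event

$$E=\{\pi_i(\xi)=\pi_i(\tilde\xi)\text{ for some }i\},$$

which has probability at most $n/q$ for independent uniform $\xi,\tilde\xi$. Let $\bar P=(P+P')/2$, so that $|\mu|\le2\bar P$. By (12) and convexity of $\delta$, these terms sum to at most

$$\frac4n(\bar P\otimes\bar P)(E)\le\frac4n\Big(2\delta(\bar P)+\frac{2n}q\Big)\le\frac4n\big(\delta(P)+\delta(P')\big)+\frac8q.$$

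Adding the two contributions proves the lemma. ∎

### 6.3 The upper bounds

**Lemma 7.** *In one active slot of fixed mode, every test channel satisfies $a\le n^{-2}$ and $g+\frac2na\le3n^{-3}$.*

*Proof.* Let $P^V$ and $P^U$ be the conditional laws of $w$ given $V$ and given $U$. Set $\mu=P^V-P^U$ and $I_S=I(V;S)$. Then $\mathbb E\,\delta(P^U)\le\mathbb E\,\delta(P^V)=I_S$.

The relative entropy between random signs with means $u$ and $u'$ is at most their chi-squared divergence, $(u-u')^2/(1-u'^2)$. Comparing Bob's sign with a fair sign and using Lemma 5, we get

$$I(V;Y)\le\theta^2\,\mathbb EQ(P^V)\le\frac{3\kappa\theta^2}{n^2}+2\theta^2I_S\le\frac1{n^2}+\frac{I_S}2.$$

Thus

$$a\le n^{-2}-I_S/2.\tag{14}$$

The same divergence bound gives $I(V;Y|U)\le2\theta^2\,\mathbb EQ(\mu)$. Since $4\theta^2\kappa^2=1/9$, Lemma 6 yields

$$I(V;Y|U)\le\frac29\,\mathbb E\|\mu\|_2^2+\frac{\mathbb EA(\mu)}{9n}+\frac{I_S}n+\frac1q.\tag{15}$$

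For Eve we use Pinsker's inequality, $D(P\|P')\ge\frac12\|P-P'\|_1^2$. For a row observation with index $i$, the output laws under $P^V$ and $P^U$ are at $\ell_1$-distance at least $\|\nu_i\|_1$. For a parity observation with form $\chi$, their distance is $|\sum_w\mu(w)(-1)^{\chi(w)}|$. By Parseval's identity, the mean square of this over $\chi$ is $\|\mu\|_2^2$. As $1-1/n\ge1/2$,

$$I(V;Z|U)\ge\frac14\,\mathbb E\|\mu\|_2^2+\frac{\mathbb EA(\mu)}{2n}.\tag{16}$$

Subtracting (16) from (15) gives $g\le I_S/n+1/q$. Adding $2/n$ times (14) gives $g+\frac2na\le2n^{-3}+1/q\le3n^{-3}$. ∎

By the Gelfand–Pinsker theorem [11], the capacity without any secrecy requirement is the maximum of $a$ over one-letter test channels. Lemmas 2 and 7 bound it by $\rho/n^2$. This is the upper bound in (3).

For (4), take a test channel on $k$ slots and condition on the modes. Let $B$ be the number of active slots. The conditional value of $g+\frac2na$ is bounded as follows:

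- If $B=0$, it is zero.
- If $B=1$, it is at most $3n^{-3}$, by Lemma 7.
- If $B\ge2$, both $a$ and $g$ are at most $B\ln2$, since Bob receives only $B$ signs and independent indices. So the value is at most $2B\le2B(B-1)$.

We have $\Pr(B=1)\le k\rho$ and $\mathbb E[B(B-1)]=k(k-1)\rho^2$. By Lemma 2,

$$g+\tfrac2na\le3k\rho n^{-3}+2k(k-1)\rho^2.$$

If $\mathcal P(a,c,g)$ is nonempty then $a\ge0$, so its points satisfy $R_M+R_K\le g\le g+\frac2na$. Dividing by $k$ proves (4).

### 6.4 The paired design

With probability $1-\rho$, let $J$ select two slots of mode 0, with $U$ and $V$ constant. With probability $\rho$, let it select a mode-1 slot with state $\xi$ and a mode-2 slot with an independent state $\eta$. The average state law is $W_S$. Both mutual informations in $\Delta$ equal the entropy of the mode, so $\Delta=0$.

In the active case, let $U$ be constant. Draw a uniform bit $V$ and a uniform $\varphi\in\Phi$, independently of each other and of the states. Send $(\eta,\varphi)$ in the first slot and $(\xi,\varphi+V\mathbf 1)$ in the second. The two slots then carry

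$$w\quad\text{and}\quad w+Ve,$$

where $w$ is uniform on $\Omega$ and independent of $V$. The following computations are conditional on the active case.

**Bob.** His two indices coincide with probability $n^{-2}$. Since $f_{ih}(w+e)=-f_{ih}(w)$, the product of his two signs then has mean $(-1)^V\theta^2$ given $V$. Averaged over $V$, this product is a fair sign. Pinsker's inequality gives

$$I(V;\mathbf Y)\ge\frac{\theta^4}{2n^2}.$$

**Eve.** Condition on her observation types, row indices and forms, which are independent of $(w,V)$. She sees the values at $w$ of a space $\Lambda_1$ of $\mathbb F_2$-linear forms, and the values at $w+Ve$ of a space $\Lambda_2$. If $\Lambda_1\cap\Lambda_2=\{0\}$, these observations are jointly uniform for either value of $V$, and she learns nothing.

For two row observations with $i\ne i'$, the map $w\mapsto(\sigma_i(w),\varphi(i),\sigma_{i'}(w),\varphi(i'))$ is onto. This follows from (11) and the fact that an affine map can take arbitrary values at two distinct points. So the intersection is trivial.

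Two row observations with the same index occur with probability $n^{-3}$. If one observation is a parity, its form lies in the other space with probability at most $2q^2/|\Omega|\le q^{-2}$. Therefore

$$I(V;\mathbf Z)\le(n^{-3}+q^{-2})\ln2\le n^{-3}.$$

**The rate.** Since $V$ is independent of the states, the design has $c^*=0$ and

$$a^*\ge g^*\ge\frac\rho2\Big(\frac{\theta^4}{2n^2}-\frac1{n^3}\Big).$$

As $\theta=\Theta(1/\ln n)$, this proves the lower bound in (3) for large $n$. The middle inequality in (3) follows from Theorem 1. ∎

## 7. Scope

The region $\mathcal R_A$ is not the capacity region, and it does not approximate either the message capacity or the key capacity within any universal constant factor. The same conclusion holds for the message rate of [2].

The comparisons with $\mathcal R_A^{(k)}$ concern finite $k$. The proof of Theorem 1 shows that $\mathcal R_P$ lies in the closure of $\bigcup_k\mathcal R_A^{(k)}$. Pairing captures, in a formula with only two channel uses, gains that no fixed block length captures. I do not claim that $\mathcal R_P=\mathcal C$ for all channels, and a finite-letter characterization of $\mathcal C$ in general remains open.
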